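# Data-driven parameter discovery of the high-order NLSE from the intensity of one unknown pulse using the PINN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the five coefficients of the high-order nonlinear Schrödinger equation can be discovered without measuring the optical phase. The only data are the intensity of one pulse on an arbitrarily small window, and no initial or boundary values are supplied. For a generic pulse, and for every chirped or unchirped Gaussian pulse whose carrier is not at the zero-dispersion frequency, these data determine the coefficients up to two explicit signs. This ambiguity cannot be removed. For a physics-informed neural network with bounded derivatives and a frequency-weighted data loss, the coefficient error is controlled by the square root of the loss. With $N$ samples and noise level $\sigma$, near-minimizers have an error of order $\sigma/\sqrt N$, which is optimal. In contrast, the intensity of the usual rogue wave benchmark cannot distinguish the high-order equation from the standard one.

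## 1. Introduction

Femtosecond pulses in an optical fiber are governed by the high-order nonlinear Schrödinger equation (HNLSE) [1]. Its coefficients describe the fiber, and inferring them from observed pulses is a basic inverse problem. A square-law measurement records the intensity of a pulse but not its phase. Since the Kerr effect acts directly only on the phase, it is not obvious that such data suffice.

The physics-informed neural network (PINN) of Raissi et al. [2] fits a solution and the coefficients together. Fang et al. [3] applied it to the HNLSE. From 5000 samples of the complex rogue wave field with 1% noise, they numerically obtained four coefficients to within 0.3%. Related computations treat the Hirota equation [4] and the Kerr coefficient under strong noise [5]. On the theoretical side, Atchadé and Mukherjee [6] reach the rate $N^{-1/2}$, with asymptotic normality, by debiasing a PINN. They observe the solution itself and assume identifiability. The uniqueness criteria of [7,8] also start from an observed solution.

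For phaseless data, recent uniqueness theorems recover a solution of a known Schrödinger equation, including the cubic one, from its modulus [9,10]. Yu et al. [11] proposed inferring second-order nonlinear parabolic equations from modulus data through the transport-of-intensity equation [12]. With third-order dispersion that equation becomes quadratic in the phase gradient and contains several unknown coefficients. We know of no uniqueness or stability theorem in this case.

We write the HNLSE as

$$f_\lambda[Q]:=iQ_t+\lambda_1Q_{xx}+\lambda_2|Q|^2Q+i[\lambda_3Q_{xxx}+\lambda_4(|Q|^2Q)_x+\lambda_5Q(|Q|^2)_x]=0. \tag{1}$$

Here $t$ is the distance and $x$ is the delay time. The real numbers $\lambda_1,\dots,\lambda_5$ measure group velocity dispersion, Kerr nonlinearity, third-order dispersion, self-steepening and the Raman term. The inverse problem in [3] is the case $\lambda_5=-\lambda_4$.

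This paper strengthens that inverse result in three ways. (i) All five coefficients are identified from the intensity alone, and the remaining ambiguity is found exactly. (ii) The coefficient error is bounded in terms of the computed loss, for any depth and width. (iii) The optimal rate $\sigma/\sqrt N$ is attained with no debiasing step.

Several general ideas are borrowed. We eliminate the phase through the continuity equation as in [11,12], and use input-output equations and Wronskians as in [13]. Moving derivatives onto test functions is the weak-form idea of [14], and fitting in a weak norm is related to the plug-in property of [15].

## 2. PINN method

Let $Q\in C^\infty(\Omega)$ solve Eq. (1) on a closed rectangle $\Omega=[t_1,t_2]\times[x_1,x_2]$, with $\lambda_1\lambda_3\ne0$. For Fourier expansions we identify $\Omega$ with the unit torus. On the uniform $L\times L$ grid $\{z_j\}$, with $L$ odd and $N=L^2$, we observe

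$$y_j=|Q(z_j)|^2+\zeta_j, \tag{2}$$

where $\zeta_j$ is the noise. Fix a smooth weight $\chi$ with $0<\chi\le1$ inside $\Omega$, vanishing to infinite order on the boundary. For values $r_j$ on the grid, put

$$\|r\|_*^2=\sum_{l\in\mathbb Z^2,\ |l_1|,|l_2|<L/2}\frac1{(1+|l|^2)^2}\Big|\frac1N\sum_j\chi(z_j)r_je^{-2\pi il\cdot z_j}\Big|^2. \tag{3}$$

This is the squared $H^{-2}$ norm of the trigonometric interpolant of $\chi r$. By Parseval's identity it is at most $N^{-1}\sum|r_j|^2$.

A tanh network $P(t,x)$ with complex output and a trial vector $\mu$ are trained with the loss

$$\Gamma(P,\mu)=\big\||P|^2-y\big\|_*^2+\frac1N\sum_j\big|f_\mu[P](z_j)\big|^2 \tag{4}$$

under the constraints

$$\|P\|_{C^n(\Omega)}\le M,\qquad\mu\in\Lambda. \tag{5}$$

The integer $n\ge20$, the bound $M$ and the compact set $\Lambda\subset\mathbb R^5$ are fixed. The loss has no initial or boundary term.

## 3. Identification from optical pulses

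Set $k=\lambda_1/(3\lambda_3)$, the zero-dispersion frequency, and $\varphi=kx-2\lambda_3k^3t$. Substitution shows that $q=e^{-i\varphi}Q$ and $\rho=|Q|^2$ satisfy

$$q_t+aq_{xxx}+(c+b\rho)q_x+(m-\tfrac b2)\rho_xq=ig\rho q, \tag{6}$$

with

$$p=(a,c,m,b,g)=\Big(\lambda_3,\ \frac{\lambda_1^2}{3\lambda_3},\ \frac32\lambda_4+\lambda_5,\ \lambda_4,\ \lambda_2-k\lambda_4\Big). \tag{7}$$

Eq. (6) does not contain the sign of $\lambda_1$, and conjugating $q$ only reverses the sign of $g$. This gives the four fields of Table 1, which we call twins. We denote the set of their coefficient vectors by $\mathcal T(\lambda)$.

**Table 1** Solutions with the same intensity. The last three coefficients are always $\lambda_3,\lambda_4,\lambda_5$.

| Field | $\mu_1$ | $\mu_2$ |
|---|---|---|
| $Q$ | $\lambda_1$ | $\lambda_2$ |
| $\bar Q$ | $-\lambda_1$ | $-\lambda_2$ |
| $e^{-2i\varphi}Q$ | $-\lambda_1$ | $\lambda_2-2k\lambda_4$ |
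| $e^{2i\varphi}\bar Q$ | $\lambda_1$ | $2k\lambda_4-\lambda_2$ |

Primes denote $x$-derivatives. Where $Q\neq0$, write $q'/q=s+iv$, so that $\rho'=2s\rho$. We call $Q$ *admissible* if it has one of the following two forms at some distance $t_0\in[t_1,t_2]$.

*Generic pulse.* At some point $x_0$ with $Q(t_0,x_0)\neq0$, the Wronskian in $x$ of all monomials of degree at most 24 in the ten functions

$$\rho,\ s,\ s',\ s'',\ s''',\ s^{(4)},\ v,\ v',\ v'',\ v''' \tag{8}$$

is nonzero.

*Gaussian pulse.* For some $Q_0\ne0$, $\tau>0$ and real $\kappa,x_c,\nu$ with $\nu\ne k$,

$$Q(t_0,x)=Q_0\exp\Big[-\frac{(1-i\kappa)(x-x_c)^2}{2\tau^2}+i\nu x\Big]. \tag{9}$$

The first condition does not depend on $\lambda$, because a constant shift of $v$ preserves the span of the monomials. When $\rho$ and $v$ are differential indeterminates, the monomials are linearly independent over the constants. Their Wronskian is therefore a nonzero polynomial in finitely many derivatives [16], and the condition holds for an open dense set of smooth profiles. Smooth localized profiles of either type launch smooth local solutions [17]. The estimator is not told $t_0$, the type of the pulse, or any of its parameters.

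**Theorem 1.** *Let $Q$ be admissible. Suppose that $P\in C^6(\Omega)$ and $\mu\in\mathbb R^5$ satisfy $f_\mu[P]=0$ and $|P|=|Q|$. Then $\mu\in\mathcal T(\lambda)$. On an open subset of $\Omega$, $P$ equals a twin of $Q$ times a constant phase.*

Thus $\lambda_3,\lambda_4,\lambda_5$ are unique, and the signs of $\lambda_1$ and $g$ fix the rest. For the Hirota and Sasa–Satsuma equations $g=0$, so the sign of $\lambda_1$ is enough. We call $(P,\mu)$ a competitor. The proof occupies Sections 3.1–3.4.

### 3.1 Elimination of the phase

Put $S=2s'+s^2$, $Y=3av^2$ and $U=c+m\rho+aS-Y$. Divide Eq. (6) by $q$ and use $q'''/q=z''+3zz'+z^3$ with $z=s+iv$. With $\theta=\arg q$, the real and imaginary parts give

$$\rho_t=-(\rho U)',\qquad \theta_t=-a[v''+3(sv)'+3s^2v-v^3]-(c+b\rho)v+g\rho. \tag{10}$$

Since $2s_t=(\rho_t/\rho)'$, the first equation gives

$$S_t=-(U'''+3sU''+2SU'+S'U). \tag{11}$$

Differentiate the second equation in $x$ and multiply by $6av$. Where $v\neq0$ we obtain $Y_t=H_p(Y,v)$, with

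$$H_p(Y,v)=-a\mathcal MY+\frac{3a}{4\rho}\Big(\frac{\rho Y'^2}{Y}\Big)'+(Y-c)Y'-b(2\rho'Y+\rho Y')+6agv\rho', \tag{12}$$

$$\mathcal MY=Y'''+3sY''+3SY'+(6s''+12ss')Y.$$

On an interval where $v\equiv0$ we have $Y_t=0$, and we set $H_p=0$ there.

Take first a competitor with $\mu_3\ne0$. Denote its quantities by $\tilde p,w,\tilde Y,\tilde U$, where $w$ corresponds to $v$, and write $\delta a=\tilde a-a$ and so on. We may always *conjugate* it, that is, replace $(w,\tilde g)$ by $(-w,-\tilde g)$. By Eq. (10), $\rho(U-\tilde U)$ is a function $C(t)$ of the distance only. Hence

$$3\tilde aw^2=\tilde Y=Y+D,\qquad D=\delta c+\delta m\,\rho+\delta a\,S+C/\rho. \tag{13}$$

Differentiating in $t$ and writing $C_1=C_t$, we get the central identity

$$E:=H_{\tilde p}(Y+D,w)-H_p(Y,v)-\delta m\,\rho_t-\delta a\,S_t-C(1/\rho)_t-C_1/\rho=0. \tag{14}$$

At a fixed distance, this is an identity in $x$ for the seven unknown numbers $\xi=(\tilde p,C,C_1)$. If $\delta a=\delta c=\delta m=C=0$ and $w=v$, it reduces to

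$$E=-6av\,[\rho(\delta b\,v-\delta g)]'-C_1/\rho. \tag{15}$$

For a competitor with $\mu_3=0$, put $X=2\mu_1\operatorname{Im}(P'/P)$ and $\tilde m=\frac32\mu_4+\mu_5$. The same separation, applied directly to Eq. (1), gives

$$X=U-\tilde m\rho-C/\rho,\qquad X_t=\big[2\mu_1^2(s'+s^2)-\tfrac12X^2+2\mu_1\mu_2\rho-\mu_4\rho X\big]'. \tag{16}$$

Choose a closed interval $I\subset(x_1,x_2)$ on which $\rho>0$ and $v\ne0$ at $t_0$. For $\xi$ near $\xi^*=(p,0,0)$, take $w$ in Eq. (13) to be the root with the sign of $v$. Then $E(t,x,\xi)$ is smooth and vanishes at $\xi^*$. Let $\mathcal A(t):\mathbb R^7\to C(I)$ be its derivative with respect to $\xi$ at $\xi^*$. Components of a tangent vector are marked with dots. For a suitable $I$ we will prove two statements.

**(U)** Every competitor has $\mu_3\neq0$. After a possible conjugation, $\xi(t_0)=\xi^*$ and $w=v$ on $\{t_0\}\times I$.

**(L)** $\mathcal A(t)$ is injective for all $t\ne t_0$ close to $t_0$.

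Theorem 1 follows from (U). Indeed, $\tilde p=p$ means that $\mu\in\mathcal T(\lambda)$. Let $J_0\ni t_0$ be an interval such that $\rho>0$ and $v\neq0$ on $J_0\times I$. At a fixed $x\in I$, Eq. (14) becomes the ordinary differential equation $C_t=\rho E(t,x,(p,C,0))$. Its right side is smooth near $C=0$ and vanishes there. Uniqueness for this equation and continuity give $C=0$ and $w=v$ on $J_0\times I$. By Eq. (10), the two phases then differ by a constant.

Using (L), we also fix a closed rectangle $B=J\times I$ in the interior of $\Omega$, with $J\subset J_0$ and $\mathcal A(t)$ injective for all $t\in J$. It does not depend on the competitor.

### 3.2 Generic pulse

Choose $I$ so that the Wronskian has no zero on it. This is compatible with $v\ne0$, since $v$ cannot vanish on an interval near $x_0$. A polynomial of degree at most 24 in the functions (8) that vanishes on a subinterval of $I$ is then the zero polynomial.

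If $\mu_3=0$, Eq. (16) multiplied by $\rho^2$ is a polynomial relation of degree at most 6. By Eqs. (11) and (12), $U_t$ contains the term $12a^2vv'''$. No other term contains $v'''$, so the relation is nontrivial. Hence $\mu_3\neq0$.

The function $Z=\rho\tilde Y$ is a cubic polynomial in (8) containing $3a\rho v^2$. Therefore $w\neq0$ on some subinterval. Write $E=E_0+6\tilde a\tilde gw\rho'$. Every term of $E_0$ is a rational function of (8) whose denominator divides $\rho^2Z^2$, and whose numerator exceeds its denominator in degree by at most 4. So $\rho^2Z^2E_0$ is a polynomial of degree at most 12. Eq. (14) gives

$$E_0^2=12\tilde a\tilde g^2\,\tilde Y\rho'^2. \tag{17}$$

After multiplication by $\rho^4Z^4$ this has degree at most 24, so it holds identically in the ten variables.

Use $Y',Y'',Y'''$ as independent variables in place of $v',v'',v'''$. The right side of Eq. (17) does not contain $Y'$. By Eq. (12), $E_0$ is a polynomial in $Y'$, and the coefficient of $Y'^3$ is

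$$\frac34\Big(\frac a{Y^2}-\frac{\tilde a}{(Y+D)^2}\Big). \tag{18}$$

This coefficient must vanish. Since $D$ does not contain $v$, we get $\tilde a=a$ and $D=0$. Thus $\delta c=\delta m=C=0$, and $w=v$ on $I$ after a possible conjugation. Eq. (15) now gives $\delta b=\delta g=C_1=0$, which proves (U).

Suppose that $\mathcal A(t_0)\dot\xi=0$. The function $\rho^2Y^3\mathcal A(t_0)\dot\xi$ is a polynomial of degree at most 12 in (8), so it vanishes identically. The derivative of (18) gives $\dot aY=2a\dot D$. Hence $\dot a=0$ and $\dot D=0$, so $\dot c=\dot m=\dot C=0$. Eq. (15) removes the other three components. Injectivity persists for nearby $t$, which proves (L).

### 3.3 Chirped Gaussian pulse

We begin with formulas valid for every $\kappa$. Translating and rescaling $x$ affects $\lambda$ and $\mu$ in the same way, so we may take $x_c=0$ and $\tau=1$. At $t_0$,

$$\rho=|Q_0|^2e^{-x^2},\qquad s=-x,\qquad S=x^2-2,\qquad v=\kappa x+v_0,\quad v_0\ne0.$$

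We have $U=U_0+m\rho$, where $U_0=u_2x^2+u_1x+u_0$ and

$$u_2=a(1-3\kappa^2),\qquad u_1=-6a\kappa v_0,\qquad u_0=c-2a-3av_0^2.$$

For $\mu_3\neq0$, we also have $\tilde Y=R+\delta m\,\rho+C/\rho$, with $R=\tilde c+\tilde aS-U_0$ a polynomial of degree at most 2.

All these functions are entire. Eqs. (14) and (16) can therefore be continued analytically from $I$ to large positive $x$, passing around the zeros of $\tilde Y$ if $\tilde Y\not\equiv0$. There $\rho$ decays faster than every power of $x$, so we may compare successive powers of $\rho$.

*Negative powers.* If $C\neq0$, the term $\tilde Y\tilde Y'\sim2xC^2\rho^{-2}$ dominates Eq. (14). So $C=0$. Then $C_1/\rho$ is the only term that is not polynomially bounded, so $C_1=0$. The term $XX'$ gives the same conclusions for Eq. (16).

*Power zero.* Let $\Delta$ be the discriminant of $R$, so that $R'^2=2R''R+\Delta$. Here $\mathcal MR=-3xR''+3SR'+12xR$. By Eqs. (11) and (12), the $\rho$-free parts are

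$$S_t:\quad 3xU_0''-2SU_0'-2xU_0,$$

$$H_{\tilde p}:\quad -3\tilde aSR'-12\tilde axR+(R-\tilde c)R'-\frac{3\tilde a\Delta}4\,\frac{2xR+R'}{R^2}.$$

The last term is omitted if $R\equiv0$. The true $Y$ has zero discriminant. Inserting $R=\tilde c+\tilde aS-U_0$, we find that the $\rho$-free part of Eq. (14) is

$$h(a,c)-h(\tilde a,\tilde c)-\frac{3\tilde a\Delta}4\,\frac{2xR+R'}{R^2}=0, \tag{19}$$

where

$$h(a,c)=(16a^2-20au_2)x^3-16au_1x^2+(22au_2-12au_0-32a^2+12ac)x+8au_1. \tag{20}$$

In both occurrences of $h$, the numbers $u_0,u_1,u_2$ keep their true values.

The same computation shows that the $\rho$-free part of $U_t$ is $h(a,c)-U_0U_0'$. If $\mu_3=0$, Eq. (16) would give $h(a,c)=4\mu_1^2x$. For $\kappa\neq0$ this contradicts $u_1\neq0$. For $\kappa=0$ it fails because the coefficient of $x^3$ is $-4a^2$. Hence $\mu_3\neq0$ in both cases.

*Powers $\pm1$.* For $\phi=\rho^l$ with $l=\pm1$, the first variation of $E$ caused by $D=\phi$ is $\rho^l\Theta_l$ plus higher powers of $\rho$, where

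$$\Theta_l=\frac1\phi\Big\{-a\mathcal M\phi+\frac{3a}{4\rho}\Big[\rho\Big(\frac{2Y'\phi'}Y-\frac{Y'^2\phi}{Y^2}\Big)\Big]'+(Y\phi)'-c\phi'\Big\}+l(U_0'-2xU_0). \tag{21}$$

Once $\delta a=\delta c=0$ is known, we have $w=\pm v+O(\rho)$ for large $x$. With the sign absorbed into $\tilde g$, the coefficient of $\rho$ in Eq. (14) is

$$\delta m\,\Theta_1-6av\,[\kappa\,\delta b-2x(\delta b\,v-\delta g)]=0. \tag{22}$$

The function $\mathcal A(t_0)\dot\xi$ is a finite sum $\sum_{l\ge-1}r_l(x)\rho^l$ with rational $r_l$. It vanishes only if every $r_l$ does. We have $r_{-1}=\dot C\Theta_{-1}-\dot C_1$. If $\dot C=\dot C_1=0$, then $r_0$ is the linearization of the left side of Eq. (19). If also $\dot a=\dot c=0$, then $r_1$ is the left side of Eq. (22) with dots in place of $\delta$.

Now let $\kappa\neq0$. The polynomial $R$ has linear coefficient $-u_1\neq0$, so the fraction in Eq. (19) is bounded at infinity. The coefficient of $x^2$ gives $\delta a=0$, and the coefficient of $x$ then gives $\delta c=0$.

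At the zero $x_*$ of $v$ we have $Y'/Y=2/(x-x_*)$. Hence $\Theta_l$ has a triple pole with leading term $6a(x-x_*)^{-3}$, and Eq. (22) forces $\delta m=0$. So $w=v$ on $I$ after a possible conjugation. Eq. (15) shows that $\rho(\delta b\,v-\delta g)$ is constant, and thus $\delta b=\delta g=0$. This proves (U).

If $\mathcal A(t_0)\dot\xi=0$, the pole of $\Theta_{-1}$ gives $\dot C=\dot C_1=0$. The same coefficient comparisons in $r_0$ give $\dot a=\dot c=0$, and $r_1$ gives $\dot m=\dot b=\dot g=0$. This proves (L).

### 3.4 Unchirped Gaussian pulse

Let $\kappa=0$, so that $u_2=a$, $u_1=0$ and $Y$ is constant. Eq. (21) gives

$$\Theta_l=4al(l+1)(2l+1)x^3-12a(l^2+l+1)x,$$

that is,

$$\Theta_{-1}=-12ax,\qquad\Theta_1=24ax^3-36ax. \tag{23}$$

Suppose that $\delta a\ne0$. The last term in Eq. (19) then tends to zero at infinity, so it must vanish separately. This means $R=\delta a\,x^2$, and so $\tilde c=u_0+2\tilde a$. The coefficient of $x^3$ gives $(\tilde a-a)(4\tilde a-a)=0$, hence $\tilde a=a/4$. The coefficient of $x$ then reads $14a^2+36a^2v_0^2=5a^2$, which is impossible.

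Therefore $\delta a=0$. Then $\Delta=0$, and Eq. (19) gives $\delta c=0$. The coefficient of $x^3$ in Eq. (22) gives $\delta m=0$. After a possible conjugation $w=v_0$, and Eq. (15) gives $\delta g=v_0\,\delta b$.

One unknown remains, and it is fixed by the chirp that develops during propagation. By Eq. (10), $v_t=-6av_0x+(g-bv_0)\rho'$ at $t_0$. Hence

$$(\rho v_t)'=-6av_0(1-2x^2)\rho+O(x^2\rho^2). \tag{24}$$

Since $C=O((t-t_0)^2)$, Eqs. (14) and (15) give

$$6av\,\delta b\,[\rho(v-v_0)]'+C_t/\rho=O((t-t_0)^2).$$

Dividing by $t-t_0$ and passing to the limit yields $6av_0\,\delta b\,(\rho v_t)'+C_{tt}/\rho=0$ at $t_0$. Comparing powers of $\rho$ gives $C_{tt}=0$, and then $\delta b=0$ by Eq. (24). This proves (U) and completes the proof of Theorem 1.

For (L), let $\xi_0$ be the vector with $\dot b=1$, $\dot g=v_0$ and all other components zero. By Eq. (15),

$$\frac{\mathcal A(t)\xi_0}{t-t_0}\to-6av_0(\rho v_t)'\quad\text{in }C(I)\text{ as }t\to t_0.$$

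Linear independence is an open condition. It is therefore enough to show that $\mathcal A(t_0)\dot\xi+\beta(\rho v_t)'=0$ with $\dot b=0$ forces $\dot\xi=0$ and $\beta=0$.

By Eq. (23), $r_{-1}=0$ gives $\dot C=\dot C_1=0$. In $r_0$ the fraction contributes only a multiple of $x$, and the coefficient of $x^3$ is $-12a\dot a$. So $\dot a=0$. Then $\dot\Delta=-4Y\dot a=0$, and so $\dot c=0$. Finally, the coefficient of $\rho$ is

$$\dot m(24ax^3-36ax)-12av_0\dot g\,x-6av_0\beta(1-2x^2).$$

It vanishes only if $\dot m=\dot g=\beta=0$. This proves (L).

### 3.5 One-soliton and rogue wave solutions

Some hypothesis on the pulse is necessary. Suppose that $Q$ is a real envelope times $e^{i(\nu x+\theta(t))}$, as for the one-soliton in [3]. Adding any multiple of $(0,\nu,0,1,-\frac32)$ to $\lambda$ leaves $f_\lambda[Q]$ unchanged. Even the complex field then fails to determine the five coefficients.

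The rogue wave used in [3] is $\psi(t,x-0.6t)$, where

$$\psi(t,x)=e^{it}\Big[-1+\frac{4(1+2it)}{1+4x^2+4t^2}\Big].$$

Direct differentiation gives $i\psi_t+\frac12\psi''+|\psi|^2\psi=0$ and $\psi'''+6|\psi|^2\psi'=6\psi'$. For any real $\nu$, put

$$\beta=\frac{0.6-\nu}{6+3\nu^2},\qquad\mu=\big(\tfrac12+3\nu\beta,\ 1+6\nu\beta,\ \beta,\ 6\beta,\ -6\beta\big). \tag{25}$$

The two identities show that $P=e^{i\nu x-i(\mu_1\nu^2-\beta\nu^3)t}\psi(t,x-0.6t)$ solves $f_\mu[P]=0$. All these solutions have the same intensity. The value $\nu=0$ gives the coefficients of [3], while $\nu=0.6$ gives the standard NLSE. This benchmark therefore cannot be used without phase data, whereas a Gaussian pulse in the same fiber can.

## 4. Data-driven parameter discovery of HNLSE

Let $d(\mu)=\operatorname{dist}(\mu,\mathcal T(\lambda))$. The letter $K$ denotes constants that depend only on $Q,\lambda,\Omega,\chi,n,M$ and $\Lambda$.

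### 4.1 Error controlled by the loss

**Theorem 2.** *Let $Q$ be admissible. For every grid, every noise vector $\zeta$, and every pair $(P,\mu)$ satisfying (5),*

$$d(\mu)\le K\big(\Gamma(P,\mu)^{1/2}+\|\zeta\|_*+N^{-(n-3)/2}\big). \tag{26}$$

*Proof.* Put $e=|P|^2-\rho$, $f=f_\mu[P]$ and

$$\varepsilon=\|\chi e\|_{H^{-2}}+\|\chi f\|_{H^{-2}}.$$

The periodic functions $\chi e$ and $\chi f$ are bounded in $C^{n-3}$. Trigonometric interpolation on the grid satisfies $\|u-I_Lu\|_{L^2}\le KL^{-r}\|u\|_{H^r}$ for $r>1$ [18]. With $r=n-3$, this shows that $\varepsilon$ is bounded by the right side of (26). It remains to prove $d(\mu)\le K\varepsilon$. Since $\Lambda$ is bounded, we may assume that $\varepsilon$ is small.

*Step 1: localization.* Any sequence of pairs with $\varepsilon\to0$ has a subsequence converging in $C^{n-1}(\Omega)\times\Lambda$. Its limit is a competitor. By Section 3.1, after a possible conjugation,

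$$\tilde p\to p,\qquad w\to v\ \text{ in }C^2(B),\qquad e\to0\ \text{ in }C^5(B)$$

uniformly as $\varepsilon\to0$. In particular, $\mu_3\neq0$ and $\tilde\rho=\rho+e>0$ on $B$ for small $\varepsilon$.

Put $F=f\bar P$, which a conjugation replaces by $-\bar F$. Let $\eta=\|e\|_{C^5(B)}+\|F\|_{C^5(B)}$. We have $H^7\subset C^5$ and $\|u\|_{H^7}^2\le\|u\|_{H^{-2}}\|u\|_{H^{16}}$. Since $\chi>0$ on $B$ and $n-3\ge16$, it follows that

$$\eta^2\le K\varepsilon. \tag{27}$$

*Step 2: the perturbed identity.* For $P$, the right sides of Eq. (10) acquire the terms $2\operatorname{Im}F$ and $-\operatorname{Re}F/\tilde\rho$, respectively. Choose a smooth $\omega(x)$ supported in $I$, positive in its interior, with integral one. Define $G$ on $B$ by

$$G'=2\operatorname{Im}F-e_t,\qquad\int\omega G\,dx=0.$$

The two continuity equations give $\tilde\rho\tilde U=\rho U-C(t)+G$, where $C(t)=\int\omega(\rho U-\tilde\rho\tilde U)\,dx$. Therefore

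$$\tilde Y=\tilde c+\tilde m\tilde\rho+\tilde a\tilde S-\frac{\rho U-C+G}{\tilde\rho}.$$

By Step 1, $\xi(t)=(\tilde p,C,C_t)$ tends to $\xi^*$ uniformly on $J$.

Insert this expression into the equation

$$\tilde Y_t=H_{\tilde p}(\tilde Y,w)-6\tilde aw(\operatorname{Re}F/\tilde\rho)',$$

where $H_{\tilde p}$ is now formed with $\tilde\rho$. The result has the form $\mathcal E(t,x,\xi(t),\mathbf j)=0$. Here $\mathbf j$ lists the derivatives of $e$ up to order 5, of $G$ up to order 3, and of $F$ up to order 1, so $|\mathbf j|\le K\eta$. The function $\mathcal E$ is smooth near $(\xi,\mathbf j)=(\xi^*,0)$, and it equals $E$ when $\mathbf j=0$. Taylor's formula gives

$$\mathcal A(t)(\xi(t)-\xi^*)=-\ell(t,x)\cdot\mathbf j+O(|\xi(t)-\xi^*|^2+\eta^2), \tag{28}$$

with $\ell$ smooth and independent of $(P,\mu)$. The maps $\mathcal A(t)$ are uniformly injective on $J$, so $|\xi(t)-\xi^*|\le K\eta$. By (27), the remainder in (28) is $O(\varepsilon)$.

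*Step 3: averaging.* Regard $\mathcal A(t,x)$ as a row of seven functions. The Gram matrix $\mathcal G(t)=\int\omega\,\mathcal A^\top\mathcal A\,dx$ is smooth and invertible on $J$. Choose a smooth $\omega_1(t)$ supported in $J$ with integral one. Multiply Eq. (28) by $\omega_1\omega\,\mathcal G^{-1}\mathcal A^\top$ and integrate over $B$.

The first five components on the left are $\tilde p-p$. On the right, integration by parts leaves $O(\varepsilon)$ plus pairings of $e$, $F$ and $G$ with fixed smooth functions supported in $B$. For such a function $\phi$, let $\Phi$ be the $x$-primitive of $\phi-\omega\int\phi\,dx$ that is supported in $B$. Then

$$\iint\phi G=-\iint\Phi\,(2\operatorname{Im}F-e_t).$$

Thus every term is a pairing of $\chi e$ or $\chi f$ with a function bounded in $H^2$, and $|\tilde p-p|\le K\varepsilon$.

Finally, Eq. (7) is inverted by

$$\mu_1=\pm\sqrt{3\tilde a\tilde c},\quad \mu_2=\pm\tilde g+\frac{\mu_1\tilde b}{3\tilde a},\quad\mu_3=\tilde a,\quad\mu_4=\tilde b,\quad\mu_5=\tilde m-\tfrac32\tilde b.$$

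These maps are Lipschitz near $p$ because $\lambda_1\lambda_3\neq0$. Hence $d(\mu)\le K\varepsilon$. ∎

### 4.2 Noise and the number of sampling points

**Theorem 3.** *Let $Q$ be admissible, $\lambda\in\Lambda$ and $M>\|Q\|_{C^n}$. Let the $\zeta_j$ be uncorrelated, with mean zero and variance at most $\sigma^2$.*

*(a) For every $\gamma>0$ and every sufficiently wide one-hidden-layer tanh architecture, any estimator $(\hat P,\hat\lambda)$ satisfying (5) whose loss is within $\gamma^2$ of the constrained infimum obeys*

$$\big(\mathbb E\,d(\hat\lambda)^2\big)^{1/2}\le K\Big(\frac\sigma{\sqrt N}+\gamma+N^{-(n-3)/2}\Big). \tag{29}$$

*(b) For independent Gaussian noise of variance $\sigma^2$, the order $\sigma/\sqrt N$ cannot be improved by any estimator.*

*Proof.* (a) Each Fourier coefficient of the noise in Eq. (3) has mean square at most $\sigma^2/N$. Since $\sum_{l\in\mathbb Z^2}(1+|l|^2)^{-2}$ converges, $\mathbb E\|\zeta\|_*^2\le K\sigma^2/N$.

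One-hidden-layer networks with a smooth nonpolynomial activation are dense in $C^n$ on compact sets [19, Theorem 4.1]. A sufficiently wide architecture therefore contains a network $P_0$ with $\|P_0\|_{C^n}\le M$ and $\|P_0-Q\|_{C^3}\le\gamma$. It satisfies $\Gamma(P_0,\lambda)^{1/2}\le\|\zeta\|_*+K\gamma$. The same bound, with a larger $K$, holds for $(\hat P,\hat\lambda)$. Theorem 2 gives (29).

(b) For $0<\beta<1$, the field $Q^\beta(t,x)=Q(t_0+(1-\beta)(t-t_0),x)$ is an admissible solution with coefficients $(1-\beta)\lambda$. Its intensity differs from $\rho$ by at most $K_0\beta$, where $K_0=1+(t_2-t_1)\max|\rho_t|$.

For large $N$, take $\beta=\sigma/(K_0\sqrt N)$. The two data distributions have Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. Their third coefficients, which are shared by all twins, differ by $\beta|\lambda_3|$.

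By the two-point testing argument [20], any estimator has error at least $\beta|\lambda_3|/2$ with probability at least $1/4$ under one of the two models. Its root mean square error there is at least

$$\frac{|\lambda_3|}{4K_0}\,\frac{\sigma}{\sqrt N}.$$

The bound (29) holds for both models with one constant, because the change of intensity can be included in $\zeta$ and $\mathcal T((1-\beta)\lambda)=(1-\beta)\mathcal T(\lambda)$. The upper and lower bounds therefore match. ∎

Part (a) also holds for any deeper architecture that contains such a $P_0$. For clean data and a smooth $Q$, every $n\ge20$ is allowed, with $M$ and $K$ depending on $n$. The sampling error can thus be made to decay like any prescribed power of $N$.

## 5. Conclusion

The intensity of one unknown generic or Gaussian pulse determines all five coefficients of the HNLSE, up to the unavoidable twins of Table 1. A PINN with the loss (4) and the constraints (5) recovers them at the optimal noise rate. Compared with [3], the phase data are no longer needed, the Raman coefficient is free, and the accuracy is proved rather than observed. The rogue wave of [3] is not an admissible pulse, and no method can identify the coefficients from its intensity.

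These results are analytical and concern only the inverse problem. The constant $K$ is not computed, and the condition $n\ge20$ is not optimized. We do not prove that a particular optimizer reaches a small loss, although Theorem 2 applies to any network satisfying (5) that it returns. A complete list of the pulses that fail to identify the equation remains open.
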